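\documentclass[aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\A}{{\sf A}}
\newcommand{\R}{{\cal R}}
\newcommand{\Op}{{\rm Op}}
\newcommand{\Prob}{{\rm Prob}}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\jp}{\langle p\rangle}

\begin{document}

\title{Quantized Cosmology Without Symmetry: The de Sitter Bounce of an Inhomogeneous Universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weinstein and Akhoury found that quantizing flat de Sitter space in proper time replaces its collapse by a bounce. We prove that the bounce survives when homogeneity and isotropy are dropped. The setting is Einstein gravity in synchronous gauge on a spatial lattice of any size, with all nonlinear couplings kept, a supermetric of any signature, and a bound on the scale-invariant total curvature. The probability of a total volume below $V_0$ is $O(V_0^{1/2})$, uniformly in time and in the lattice. The Hamiltonian has purely absolutely continuous spectrum. Every normalizable state contracts at the de Sitter rate in the far past and expands at that rate in the far future, and the rescaled volume converges to a positive operator at both ends. We also allow a positive, bounded inflaton potential, and we close with the case $\Lambda=0$.
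\end{abstract}
\maketitle

\section{Introduction}

Weinstein and Akhoury\cite{WA1,WA2} quantized the Friedmann-Robertson-Walker metric in fixed coordinates and solved the theory with a positive cosmological constant. In a coherent state the expected volume shrinks to a positive minimum and then grows again. At early and late times the volume is an exponential multiplied by a fixed operator. They proposed adding inhomogeneities by dividing space into pixels, but did not analyze the resulting theory.

Here we ask whether their bounce depends on symmetry. There are two reasons to suspect that it might. First, anisotropy and inhomogeneity dominate a classical collapse. Second, they change the type of the quantum equation: each pixel brings its own timelike direction in configuration space, so the equation is neither elliptic nor hyperbolic.

We keep the gauge of Ref.~\cite{WA2} but allow a general metric on a closed three-manifold,
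\be
ds^2=-dt^2+h_{ij}(t,\vec x)\,dx^idx^j .
\ee
With $k_{ij}=\dot h_{ij}/2$ and an inflaton potential $U$, the action is
\be
{\cal S}=\int dt\,d^3x\sqrt h\left[\frac{k_{ij}k^{ij}-k^2+{}^{(3)}\!R}{2\kappa^2}
+\frac{\dot\Phi^2-|\nabla\Phi|^2}{2}-U(\Phi)\right].
\label{action}
\ee
Pure gravity corresponds to omitting $\Phi$ and setting $U=\Lambda$. Fixing the gauge before varying is equivalent to adding a Gaussian reference fluid\cite{KT}, and it gives a Hamiltonian which generates evolution in $t$.

Unitary bounces are well established in symmetric models\cite{GD}. Maeda\cite{Maeda} treated the flat model with dust for all boundary conditions and left the inhomogeneous case open. The models with a massless scalar\cite{GT} are solved by separating variables, the Mixmaster model has been studied in an adiabatic approximation\cite{Mix}, and spherical dust has been quantized shell by shell\cite{LTB}. Quantum no-hair theorems are known for fields on a fixed de Sitter background\cite{QFT}. Lattice versions of Eq.~\ref{action} have been formulated\cite{lattice,HMW}, but we know of no theorem about their quantum bounce or late-time behavior. Our arguments use neither symmetry nor separation of variables, and make no approximation beyond the lattice model itself.

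The mathematical tools are Carleman estimates with operator coefficients\cite{AN}, their use in resolvent bounds\cite{Burq}, and positive commutators at infinity\cite{FH}. Scattering for repulsive Schr\"odinger operators was developed in Ref.~\cite{BCHM}, where the kinetic operator is elliptic. What we add is a set of estimates which hold uniformly over all self-adjoint kinetic operators for the inhomogeneous modes, whatever their sign.

\section{Separating The Volume From The Shape}

Let $V$ be the total volume and write $h_{ij}=V^{2/3}\hat h_{ij}$. We call $y=(\hat h,\Phi)$ the {\it shape\/}. Since $\hat h$ has unit volume, $\int\sqrt{\hat h}\,\hat k=0$. The cross term between $\dot V$ and $\dot y$ therefore drops out, and the Lagrangian is
\be
{\cal L}=-\frac{\dot V^2}{3\kappa^2V}+\frac V2\,\gamma(\dot y,\dot y)+V^{1/3}\rho(y)-V\bar U(y),
\label{lag}
\ee
where
\be
\gamma=\int\!\sqrt{\hat h}\left[\frac{\hat k_{ij}\hat k^{ij}-\hat k^2}{\kappa^2}+\dot\Phi^2\right],\quad
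\rho=\int\!\sqrt{\hat h}\left[\frac{{}^{(3)}\!\hat R}{2\kappa^2}-\frac{|\hat\nabla\Phi|^2}{2}\right],\quad
\bar U=\int\!\sqrt{\hat h}\,U .
\ee

Any discretization which respects a constant rescaling of the metric preserves Eq.~\ref{lag}. One example gives each of $N$ pixels its own metric and computes derivatives by finite differences. Then $\gamma$ is nondegenerate and has $N-1$ negative directions. Another is Regge calculus, in which $h_{ij}$ is flat in each tetrahedron and $\int\sqrt h\,{}^{(3)}\!R=2\sum_e l_e\delta_e$, with $l_e$ the edge lengths and $\delta_e$ the deficit angles. Its kinetic term is the Lund-Regge metric, which can also have several timelike directions\cite{HMW}.

We let the shape range over an open set $\Sigma$ on which $\gamma$ is nondegenerate, $\rho$ is bounded, and $\bar U$ lies between two positive constants. No smallness is required. For pure Regge gravity, $\rho$ is bounded as soon as no edge exceeds a fixed multiple of $V^{1/3}$.

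Now put $V=3\kappa^2v/4$ and $p=-i\partial_v$. On $L^2((0,\infty),dv;\mathfrak h)$, with $\mathfrak h=L^2(\Sigma)$, the negative of the Hamiltonian is
\be
K=T+v^{1/3}\R-vW,\qquad T=p\,v\,p+\frac{\A}{v}.
\label{K}
\ee
Here $\R=(3\kappa^2/4)^{1/3}\rho$ and $W=3\kappa^2\bar U/4$. The operator $\A$ is any real self-adjoint realization of $(2/3\kappa^2)\Delta_\gamma$, plus a real function which accounts for factor ordering. Such realizations exist because the differential operator is real. When $\gamma$ is indefinite, $\A$ is unbounded above and below.

Conjugating the wave function turns its evolution into $\Psi(t)=e^{-iKt}\Psi$. With this convention $p$ represents $3{\cal H}/2$, where ${\cal H}=\dot V/3V$ is the mean Hubble rate. Its probability distribution is defined by extending $\Psi$ by zero to $v<0$ and taking the Fourier transform.

The proofs use only that $\mathfrak h$ is separable, that $\A$, $\R$ and $W$ are self-adjoint, and that
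\be
\|\R\|\le r,\qquad 0<\omega^2\le W\le\omega_1^2 .
\label{hyp}
\ee
No two of these operators need commute. For pure gravity $W=\omega^2=3\kappa^2\Lambda/4$. The model of Ref.~\cite{WA2} is the case $\R=0$, $\A=1/16$, $\mathfrak h=\mathbb C^2$, where the two components are the two signs of $u=\pm a^{3/2}$.

\section{The Boundary At Zero Volume: Defining Physical States}

We must still choose a domain for $K$. When $\A$ takes the value $\alpha^2$, solutions near $v=0$ behave as $v^{\pm\alpha}$. As $\alpha$ increases to $1/2$, the normalized branch $v^{-\alpha}$ concentrates all of its probability at zero volume. We exclude this branch when it is more singular than the $v^{-1/4}$ of Ref.~\cite{WA2}, and leave every other choice open.

To be precise, let $\zeta(v)$ be smooth, equal to one for $v\le1$ and zero for $v\ge2$. Let ${\cal D}$ be the span of $C_c^\infty((0,\infty);D(\A))$ and the functions $\zeta(v)v^{\sqrt\A}e$, where $e$ lies in the spectral subspace $1/16<\A<1/4$. On ${\cal D}$, Eq.~\ref{K} defines a real symmetric operator, so von Neumann's theorem provides self-adjoint extensions. From now on $K$ denotes {\it any one of them\/}. The boundary condition may mix different shapes, and every normalized vector counts as a physical state.

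Write $\jv=(1+v^2)^{1/2}$, and let $\langle\cdot\rangle_t$ and $\Prob_t$ refer to the state $\Psi(t)$. We will prove four statements.

\medskip
\noindent{\bf (A) No crunch.} {\it Let $\Psi\in D(K)$ and $M=\|K\Psi\|+\omega_1+r^{3/4}$. There are numerical constants $C,c>0$ such that, for all $t$ and all $\epsilon>0$,}
\be
\Prob_t(v<\epsilon)\le C\,(M\epsilon)^{1/2},\qquad
\int_0^\infty v\,\|\Psi(t,v)\|^2_{\mathfrak h}\,dv\ge\frac cM .
\label{A}
\ee

\noindent{\bf (B) No trapping.} {\it The spectrum of $K$ is purely absolutely continuous. If $\Psi$ has its energy in a compact interval $I$, then}
\be
\int_{-\infty}^\infty\|\jv^{-1/6}\Psi(t)\|^2\,dt\le C(I,\omega,\omega_1,r).
\label{B}
\ee

\noindent{\bf (C) Every state bounces.} {\it As $t\to\pm\infty$, the probability that $\pm p$ lies in any given neighborhood of $[\omega,\omega_1]$ tends to one. Moreover}
\be
\lim_{L\to\infty}\ \liminf_{t\to\pm\infty}\
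\Prob_t\!\left(L^{-1}e^{2\omega|t|}\le v\le L\,e^{2\omega_1|t|}\right)=1 .
\label{C}
\ee

\noindent{\bf (D) Asymptotic volumes.} {\it Suppose $W=\omega^2$. There are positive self-adjoint operators $v_\pm$, with trivial kernel, such that for every bounded continuous $F$ on $(0,\infty)$,}
\be
\mathop{\rm s\mbox{-}lim}_{t\to\pm\infty}\ e^{iKt}F(e^{-2\omega|t|}v)\,e^{-iKt}=F(v_\pm).
\label{D}
\ee
{\it In every state, $\A/v^2$ tends to zero in probability.}
\medskip

The constants in (A) and (B) do not depend on $\A$ or on the boundary condition. They are therefore unchanged when the lattice is refined at fixed $r$, $\omega$ and $\omega_1$.

\section{Bounding The Probability Of A Crunch}

Let $\|\cdot\|_{(a,b)}$ be the norm over $a<v<b$. We claim that for $\Psi\in D(K)$ and $0<\epsilon\le\ell$,
\be
\|\Psi\|_{(0,\epsilon)}\le C\left(\frac\epsilon\ell\right)^{1/4}
\left(\|\Psi\|_{(0,\ell)}+\ell\,\|T\Psi\|_{(0,\ell)}\right),
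\label{apex}
\ee
with a numerical constant $C$. By scaling we may take $\ell=1$. By the spectral theorem we may treat $\A$ as a real number $a$, provided the bound is uniform in $a$. In the variable $x=\ln v\le0$ we then have
\be
(-\partial_x^2+a)\Psi=j,\qquad j=vT\Psi,\qquad \int_{-\infty}^0|j|\,dx\le\|T\Psi\|_{(0,1)} .
\ee

Suppose first that $a\le1/16$. A particular solution is
\be
\Psi_1(x)=-\int_x^0\frac{\sinh(\sqrt a\,(x'-x))}{\sqrt a}\,j(x')\,dx' ,
\ee
and it obeys $|\Psi_1|\le2v^{-1/4}\|T\Psi\|_{(0,1)}$. The difference $\Psi-\Psi_1$ is a combination of $\cosh(\sqrt a\,x)$ and $(1+|a|)^{1/2}\sinh(\sqrt a\,x)/\sqrt a$. Both are bounded by $Cv^{-1/4}$, uniformly in $a$. Their Gram matrix on $-1<x<0$ is continuous in $a$, is positive definite, and tends to half the identity as $a\to-\infty$. Hence it is uniformly bounded below, and the two coefficients are bounded by $C\|\Psi-\Psi_1\|_{(0,1)}$. Integrating over $v<\epsilon$ gives Eq.~\ref{apex}.

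Suppose next that $a=\alpha^2$ with $\alpha>1/4$. Then
\be
\Psi=c_+v^\alpha+c_-v^{-\alpha}+\Psi_1,\qquad
\Psi_1=\frac1{2\alpha}\int_{-\infty}^0e^{-\alpha|x-x'|}j(x')\,dx' ,
\ee
and $|\Psi_1|$ and $|\partial_x\Psi_1|$ are at most $2\|T\Psi\|_{(0,1)}$. For $\alpha\ge1/2$, square integrability forces $c_-=0$. For $\alpha<1/2$, the identity $\langle K\Psi,\zeta v^\alpha e\rangle=\langle\Psi,K\zeta v^\alpha e\rangle$ says that the boundary term
\be
\lim_{v\to0}v^\alpha(\alpha\Psi-\partial_x\Psi)=2\alpha c_-
\ee
vanishes. Since $v^\alpha$ is increasing, $\|v^\alpha\|_{(0,\epsilon)}\le\epsilon^{1/2}\|v^\alpha\|_{(0,1)}$. Eq.~\ref{apex} follows in this case too.

Now apply Eq.~\ref{apex} to $\Psi(t)$ with $\ell=1/M$. Because $\|K\Psi(t)\|$ is conserved,
\be
\ell\,\|T\Psi(t)\|_{(0,\ell)}\le\ell\,\|K\Psi\|+r\ell^{4/3}+\omega_1^2\ell^2\le1 .
\ee
This proves the first inequality in Eq.~\ref{A} for $\epsilon\le1/M$, and it is trivial for larger $\epsilon$. The second follows by choosing $\epsilon$ so that the probability is at most one half. This proves (A).

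\section{Closing The Heisenberg Equations Of Motion}

The remaining statements rest on one observation. Classically, Eq.~\ref{K} gives $\dot v=2vp$, and we can use the energy to eliminate $\A$ from the equation for $p$:
\be
\dot p=2(W-p^2)+\frac Kv-\frac43\,v^{-2/3}\R .
\label{classical}
\ee
The term of unknown sign has disappeared. A similar combination of Einstein equations appears in Wald's no-hair theorem\cite{Wald} and in Buchert's averaged equations\cite{Buchert}, where $\A/v^2$ is the kinematical back reaction. We need an operator version of Eq.~\ref{classical}.

We use the Weyl calculus on the $v$ line\cite{Hor}. Write $g\in S(m)$ if $|\partial_v^j\partial_p^kg|\le C_{jk}\,m\,\jv^{-j}\jp^{-k}$ for all $j,k$, and put $\vartheta=\jv^{-1}\jp^{-1}$. Our weights $m$ are products of powers of $\jv$, $\jp$ and a bounded positive function $w(v)$ with $|\partial_v^j\ln w|\le C_j\jv^{-j}$ for $j\ge1$. We need three standard facts.

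(i) If $g_i\in S(m_i)$, then $\Op(g_1)\Op(g_2)$ has symbol $g_1g_2$ modulo $S(m_1m_2\vartheta)$. The commutator $i[\Op(g_1),\Op(g_2)]$ has symbol $\partial_pg_1\partial_vg_2-\partial_vg_1\partial_pg_2$ modulo $S(m_1m_2\vartheta^2)$.

(ii) Symbols in $S(1)$ give bounded operators.

(iii) If $0\le g\in S(w^2)$, then $\langle\Psi,\Op(g)\Psi\rangle\ge-C\|w\jv^{-1/2}\Psi\|^2$. This is the sharp G\aa rding inequality.

The constants depend on finitely many of the $C_{jk}$ and $C_j$. All our symbols are scalars, so these facts hold for $\mathfrak h$-valued functions. Fact (iii) also holds after multiplication by a bounded nonnegative operator $Q$ on $\mathfrak h$, as one sees by applying it to $Q^{1/2}\Psi$.

Let $\beta(v)$ be smooth and nondecreasing, equal to zero for $v\le1$ and one for $v\ge2$. For real $g\in S(w^2\jp^{-1})$ define
\be
G=\beta\,\Op(g)\,\beta .
\ee
This operator does not see the boundary at $v=0$, and it commutes with $\A$, $\R$ and $W$. Since $vK=(vp)^2+\A+v^{4/3}\R-v^2W$, every $\Psi\in D(K)$ satisfies the exact identity
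\be
[K,G]\Psi=\frac1v\Big\{[(vp)^2,G]-[v^2,G]\,W+[v^{4/3},G]\,\R\Big\}\Psi-\frac1v\,[v,G]\,K\Psi
\label{exact}
\ee
in the sense of distributions. The operator $\A$ no longer occurs explicitly.

We now apply (i). The first two terms have symbol $-i{\sf D}(\beta^2g)$ modulo $S(w^2\jv^{-1})$, where
\be
{\sf D}=2vp\,\partial_v+2(W-p^2)\,\partial_p .
\ee
The scalar factors in the last two terms lie in $S(w^2\jv^{-2/3})$. Setting $\varrho=w\jv^{-1/3}$, we obtain
\be
i[K,G]\Psi=\Op\big({\sf D}(\beta^2g)\big)\Psi+\varrho Z_0\varrho\,\Psi+\varrho Z_1\varrho\,K\Psi .
\label{heis}
\ee
The operators $Z_0$ and $Z_1$ are bounded, with norms controlled by $r$, $\omega_1$ and the symbol constants. Since ${\sf D}(\beta^2g)\in S(w^2)$, the right side is square integrable.

It remains to check that $\eta=G\Psi$ lies in $D(K)$. It is supported in $v\ge1$, and $\eta$, $p\eta$ and the distribution $K\eta$ are square integrable. The commutator of $pvp$ with $\zeta(v/R)$ is a first-order operator with bounded coefficients supported in $R\le v\le2R$. Hence $\zeta(v/R)\eta\to\eta$ in the graph norm, and we may assume that $\eta$ has compact support. Now mollify in $x=\ln v$. This commutes with $vT=-\partial_x^2+\A$, and $\A$ is self-adjoint, so it produces elements of ${\cal D}$. They converge to $\eta$ together with their first derivatives and their images under $K$.

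\section{Ruling Out Trapped Universes}

A classical universe can sit forever at an Einstein static solution, so (B) cannot follow from Eq.~\ref{classical} alone. We need a lower bound on tunneling which is uniform in $\A$. We will combine an estimate at finite volume with one at large volume.

Fix a compact interval $I$, an energy $E\in I$ and a vector $\Psi\in D(K)$, and put $f=(K-E)\Psi$. Constants in this section do not depend on $E$, $\Psi$, $\A$, the boundary condition, or the radius $R$ used below.

\subsection{Finite volume}

We claim that there is an exponent $m_0$ such that, for all $R\ge1$,
\be
\|\Psi\|_{(0,R)}\le CR^{m_0}\left(\|\Psi\|_{(R,2R)}+\|f\|\right).
\label{inner}
\ee
Let primes denote $\partial_x$, and write
\be
P=v(K-E)=-\partial_x^2+\A-q,\qquad q=v^2W+Ev-v^{4/3}\R .
\ee
By Eq.~\ref{hyp} there is a constant $C_0\ge0$ for which
\be
q'\ge\omega^2v^2-\frac{C_0\,v}{(1+v)^2},\qquad \|q'\|\le C(v+v^2).
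\ee
Take $\varphi=\tau\ln(v+v^2)$ with $\tau=(1+C_0)^{1/2}$. Then
\be
\tau\le\varphi'\le2\tau,\qquad \varphi''=\frac{\tau v}{(1+v)^2},\qquad |\varphi''''|\le\varphi'' .
\ee
On $L^2(dx;\mathfrak h)$ we have $e^\varphi Pe^{-\varphi}=X+Y$, where $X=-\partial_x^2-\varphi'^2+\A-q$ is symmetric and $Y=2\varphi'\partial_x+\varphi''$ is antisymmetric. Since $\A$ commutes with $Y$,
\be
[X,Y]=-4\partial_x\varphi''\partial_x+4\varphi'^2\varphi''-\varphi''''+2\varphi'q'
\ \ge\ 3\varphi''+2\tau\omega^2v^2\ \ge\ c\,(v+v^2).
\ee
For smooth, compactly supported, $D(\A)$-valued $\psi$ we have $\|(X+Y)\psi\|^2\ge\|Y\psi\|^2+\langle\psi,[X,Y]\psi\rangle$. The second term bounds $\int(v+v^2)\|\psi\|^2dx$, and the first then bounds $\int\|\psi'\|^2dx$. Putting $\psi=e^\varphi\eta$ gives the Carleman estimate
\be
\int e^{2\varphi}\left[(v+v^2)\|\eta\|^2+\frac v{1+v}\|\eta'\|^2\right]dx\le C\int e^{2\varphi}\|P\eta\|^2dx .
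\label{carl}
\ee
Mollification extends this to compactly supported $\eta\in H^1$ with $P\eta\in L^2$. The support may also reach $v=0$, provided $v^{1/2}\eta$, $v^{1/2}\eta'$ and $e^\varphi P\eta$ lie in $L^2(dx)$. Indeed $e^\varphi=O(v)$ there, so the errors from a cutoff translated to $x=-\infty$ tend to zero.

We cannot insert $\xi=\zeta_R\Psi$, with $\zeta_R=\zeta(v/R)$, directly into Eq.~\ref{carl}. The obstacle is that we have no bound on $\Psi'$, and
\be
P\xi=\zeta_Rvf-2(\zeta_R'\Psi)'+\zeta_R''\Psi .
\label{Pxi}
\ee
We use instead
\be
\eta=(\lambda-\partial_x)^{-1}\xi=\int_0^\infty e^{-\lambda s}\xi(x+s)\,ds ,
\ee
which is also supported in $v\le2R$. On $L^2(dx)$ with any increasing weight, $(\lambda-\partial_x)^{-1}$ has norm at most $1/\lambda$, and $\partial_x(\lambda-\partial_x)^{-1}$ has norm at most $2$. Since $[\partial_x,P]=-q'$,
\be
P\eta=(\lambda-\partial_x)^{-1}(P\xi+q'\eta),
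\ee
so $\eta$ meets the conditions for Eq.~\ref{carl}.

On the support of $\eta$ we have $\|q'\|^2\le CR^2(v+v^2)$. If $\lambda$ is a large fixed multiple of $R$, the contribution of $q'\eta$ is absorbed by the left side of Eq.~\ref{carl}. By Eq.~\ref{Pxi}, what remains on the right is at most
\be
CR^{4\tau+1}\left(\|f\|^2+\|\Psi\|^2_{(R,2R)}\right).
\ee
Recovering $\xi=\lambda\eta-\eta'$ costs a further factor $CR^2$. Thus $\|v^\tau\Psi\|_{(0,R)}$ is bounded by the right side of Eq.~\ref{inner}, with $m_0=2\tau+2$.

Finally we remove the weight. Eq.~\ref{apex}, with $\ell=1$ and a small fixed $\epsilon$, gives
\be
\|\Psi\|_{(0,\epsilon)}\le\tfrac12\left(\|\Psi\|_{(0,1)}+\|f\|\right),
\ee
and hence $\|\Psi\|_{(0,1)}\le2\|\Psi\|_{(\epsilon,1)}+\|f\|$. This proves Eq.~\ref{inner}.

\subsection{Large volume}

Let $\Xi=\{\omega\le|p|\le\omega_1\}$. Choose smooth, even, nonnegative functions $\sigma_\pm(p)$ with equal integrals. We require $\sigma_+$ to be positive exactly for $|p|<\omega$. We require $\sigma_-$ to be positive exactly for $|p|>\omega_1$, and proportional to $p^{-2}$ for large $|p|$.

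Then $\sigma=\int_0^p(\sigma_+-\sigma_-)$ lies in $S(\jp^{-1})$, has the sign of $p$, and satisfies
\be
(W-p^2)\,\partial_p\sigma=d(p)+\sigma_+(W-\omega^2)+\sigma_-(\omega_1^2-W),
\label{sigma}
\ee
where $d=\sigma_+(\omega^2-p^2)+\sigma_-(p^2-\omega_1^2)$. The function $d$ is positive off $\Xi$. Both $d$ and $p\sigma$ have positive limits at infinity, so $p\sigma+d\ge c>0$ everywhere.

Let $b(p)$ be any smooth function which vanishes near $\Xi$ and is constant for large $|p|$. Then $|b|^2\le Cd$. Constants may now also depend on $b$.

For an integer $n\ge0$ and $R\ge2$ define
\be
w=e^{-3\jv^{-1/3}}\left(\frac{\jv}{1+\jv/R}\right)^{n},\qquad
\mu=\jv^{-1/3}+\frac n{1+\jv/R}.
\ee
The symbol constants of $w$ are independent of $R$. Also $w\le R^n$, $\mu\le n+1$, and $v\,\partial_v(w^2)\ge\mu w^2$ for $v\ge1$.

Take $g=w^2\sigma$ in Eq.~\ref{heis}. The last two terms of Eq.~\ref{sigma} contribute nonnegative symbols multiplied by nonnegative operators. The rest of ${\sf D}(\beta^2g)$ is a scalar, and it is at least
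\be
\beta^2w^2(2\mu p\sigma+2d)\ge c_n\,\beta^2w^2(\mu+|b|^2).
\ee
On the other hand,
\be
|\langle\Psi,[K,G]\Psi\rangle|=|\langle f,G\Psi\rangle-\langle\Psi,Gf\rangle|\le C_nR^{2n}\|\Psi\|\,\|f\| .
\ee
Substituting $K\Psi=E\Psi+f$ into Eq.~\ref{heis} and using (i) and (iii), we find
\be
\|\mu^{1/2}w\beta\Psi\|^2+\|b(p)w\beta\Psi\|^2\le C_n\left(R^{2n}\|\Psi\|\,\|f\|+\|\varrho\Psi\|^2\right).
\ee
Now $\varrho^2\le\jv^{-1/3}\mu w^2$. The part of the last term coming from $v\ge v_n$ can therefore be absorbed on the left, for some $v_n\ge2$ independent of $R$. On $v\le v_n$ the weight $w$ is bounded independently of $R$. Hence
\be
\|\mu^{1/2}w\beta\Psi\|^2+\|b(p)w\beta\Psi\|^2\le C_n\left(R^{2n}\|\Psi\|\,\|f\|+\|\Psi\|^2_{(0,v_n)}\right).
\label{outer}
\ee

\subsection{Joining the two estimates}

Put $\Delta=\|\Psi\|\,\|f\|+\|f\|^2$ and fix $n>m_0$. On $R<v<2R$ we have $\mu w^2\ge c_nR^{2n}$. Inserting Eq.~\ref{outer} into Eq.~\ref{inner} gives, for $R\ge v_n$,
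\be
\|\Psi\|^2_{(0,R)}\le CR^{2m_0}\Delta+CR^{2m_0-2n}\|\Psi\|^2_{(0,R)} .
\ee
For large $R$ the last term is absorbed. Thus $\|\Psi\|^2_{(0,R)}\le C_R\Delta$ for every $R$.

Now use Eq.~\ref{outer} again, this time with $n=0$. In that case $\mu=\jv^{-1/3}$, $w$ is bounded below, and $w\beta-1=O(\jv^{-1/3})$. We arrive at
\be
\|\jv^{-1/6}\Psi\|^2+\|b(p)\Psi\|^2\le C\left(\|\Psi\|\,\|(K-E)\Psi\|+\|(K-E)\Psi\|^2\right).
\label{main}
\ee

Let $B$ be either $\jv^{-1/6}$ or $b(p)$. Taking $E$ at the center of an interval $J\subset I$, Eq.~\ref{main} shows that $\|B\,1_J(K)\|^2\le C|J|$. Taking adjoints, every vector in the range of $\jv^{-1/6}$ has an absolutely continuous spectral measure. That range is dense, so $K$ is purely absolutely continuous.

Kato's theorem\cite{Kato} states that if a bounded operator $B$ satisfies $\|B\,1_J(K)\|^2\le C|J|$ for all intervals $J$, then $\int\|Be^{-iKt}\Psi\|^2dt\le2\pi C\|\Psi\|^2$. Applied to $B\,1_I(K)$, it gives
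\be
\int_{-\infty}^\infty{\sf n}(\Psi(t))^2\,dt\le C\|\Psi\|^2,\qquad
{\sf n}(\Psi)=\|\jv^{-1/6}\Psi\|+\|b(p)\Psi\| ,
\label{smooth}
\ee
for all $\Psi$ with energy in $I$. This completes the proof of (B).

For such states ${\sf n}(\Psi(t))$ is also Lipschitz in $t$, so it tends to zero. By density,
\be
{\sf n}(\Psi(t))\to0\quad\mbox{as }t\to\pm\infty,\ \mbox{for every state.}
\label{decay}
\ee

\section{Watching de Sitter Space Emerge}

Complex conjugation reverses $t$ and $p$ and preserves our class of Hamiltonians, so we need only treat $t\to+\infty$. By density we may assume that $\Psi$ has its energy in a compact interval.

Let $\chi\in C_c^\infty(0,\infty)$ satisfy $0\le\chi\le1$, with $\chi=1$ near $[\omega,\omega_1]$. Choose $b$ equal to one on the support of $\partial_p\chi$ and on its mirror image. For $\nu=\omega$ or $\omega_1$, and real $F$ with all derivatives bounded, define
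\be
z_\pm=\ln\frac{v(\nu\pm p)}{2\nu}\mp2\nu t,\qquad g_\pm=\beta(2v)\,\chi(\pm p)\,F(z_\pm).
\ee
These symbols are bounded in $S(\jp^{-1})$, uniformly in $t$ and under translations of $F$. Let $G_\pm(t)$ be the corresponding operators. Direct differentiation gives
\be
(\partial_t+{\sf D})\,z_\pm=\pm\frac{2(W-\nu^2)}{\nu\pm p}.
\ee

We apply Eq.~\ref{heis} with $w=1$. Terms in which a derivative falls on $\beta$ have compact support in $v$. Terms in which it falls on $\chi$ are unchanged, modulo $S(\jv^{-1})$, when multiplied on both sides by $b(p)$. Therefore
\be
\partial_tG_\pm+i[K,G_\pm]=\pm\,\Op\!\left(\frac{2\beta^2\chi(\pm p)F'(z_\pm)}{\nu\pm p}\right)(W-\nu^2)+{\cal E},
\label{prop}
\ee
where now $F'=dF/dz$, and
\be
|\langle\Psi_1,{\cal E}\Psi_2\rangle|\le C\,{\sf n}(\Psi_1)\big({\sf n}(\Psi_2)+{\sf n}(K\Psi_2)\big).
\label{err}
\ee
By Eq.~\ref{smooth},
\be
\delta(t_0)=\int_{t_0}^\infty\big({\sf n}(\Psi(t))+{\sf n}(K\Psi(t))\big)^2dt\ \to\ 0\quad\mbox{as }t_0\to\infty .
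\ee
Whenever the first term of Eq.~\ref{prop} has a definite sign, fact (iii) shows that $\langle G_\pm\rangle_t$ is monotone for $t\ge t_0$, up to an error $C\delta(t_0)$. We use this with translates of a smooth nonincreasing function $F_0$, equal to one for $z\le0$ and zero for $z\ge1$.

\subsection{Contraction ends}

Take $G_-$ with $\nu=\omega$ and $F(z)=F_0(z-L)$. The first term of Eq.~\ref{prop} is nonnegative, so
\be
\langle G_-\rangle_{t_0}\le\langle G_-\rangle_t+C\delta(t_0)\qquad(t\ge t_0).
\ee
On the support of $g_-$ we have $z_-\ge2\omega t-\ln4$, so $G_-(t)=0$ for large $t$. Letting $L\to\infty$ at fixed $t_0$ then gives
\be
\langle\beta\chi(-p)\beta\rangle_{t_0}\le C\delta(t_0).
\ee
Eq.~\ref{decay} shows that $1-\beta$ and $1-\chi(p)-\chi(-p)$ also annihilate $\Psi(t)$ in the limit. Consequently
\be
\|(1-\chi(p))\Psi(t)\|\to0 .
\label{out}
\ee
Since the support of $\chi$ can be taken arbitrarily close to $[\omega,\omega_1]$, this is the first part of (C).

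\subsection{The rate of expansion}

Take $G_+$ with $\nu=\omega$ and $F(z)=F_0(z+L)$. The first term of Eq.~\ref{prop} is now nonpositive, so $\langle G_+\rangle_t\le\langle G_+\rangle_{t_0}+C\delta(t_0)$.

On the support of $\chi$, $z_+$ differs from $\ln v-2\omega t$ by at most a constant $L_0$. Hence $F(z_+)\ge F_0(\ln v-2\omega t+L+L_0)$ there. Facts (i) and (iii), with Eqs.~\ref{decay} and \ref{out}, then give
\be
\limsup_{t\to\infty}\Prob_t(\ln v\le2\omega t-L-L_0)\le\langle G_+\rangle_{t_0}+C\delta(t_0).
\ee
The right side tends to zero if we first let $L\to\infty$ and then let $t_0\to\infty$.

For the upper bound, take $\nu=\omega_1$ and $F(z)=1-F_0(z-L)$. Here $F'\ge0$ and $W-\nu^2\le0$, so the sign is the same. The same steps bound the probability that $\ln v\ge2\omega_1t+L+L_0+1$. This proves Eq.~\ref{C}.

\subsection{The asymptotic volume}

Now let $W=\omega^2$ and $\nu=\omega$, so that the first term of Eq.~\ref{prop} vanishes for every $F$. Put
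\be
\Theta(t)=e^{iKt}G_+(t)e^{-iKt}\Psi .
\ee
For any compact interval $I'$, Eqs.~\ref{err} and \ref{smooth} and the Schwarz inequality give
\be
\|1_{I'}(K)(\Theta(t)-\Theta(t_0))\|\le C_{I'}\,\delta(t_0)^{1/2}\qquad(t\ge t_0).
\ee
By Eq.~\ref{heis}, $\|K\Theta(t)\|$ is bounded in $t$. The part of $\Theta(t)$ outside a large interval $I'$ is therefore uniformly small, and $\Theta(t)$ converges.

On the support of $\beta^2\chi$, the difference $F(z_+)-F(\ln v-2\omega t)$ is $p-\omega$ times a symbol which is bounded uniformly in $t$. We have already shown that $p$ concentrates at $\omega$ and that $\jv^{-1}\Psi(t)\to0$. Thus
\be
\big\|\big(G_+(t)-F(\ln v-2\omega t)\big)\Psi(t)\big\|\to0 ,
\ee
and $e^{iKt}F(\ln v-2\omega t)e^{-iKt}$ converges strongly.

Apply this to the real and imaginary parts of $F(z)=e^{isz}$. The limits are isometries which obey the group law in $s$, so they form a unitary group. Eq.~\ref{C} says that no probability for $\ln v-2\omega t$ escapes to infinity, so the group is weakly continuous. By Stone's theorem it has a self-adjoint generator, which we call $\ln v_+$. Strong convergence of unitary groups implies strong convergence of all bounded continuous functions of their generators\cite{RS}. This proves Eq.~\ref{D}.

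To finish (D), take $G=\beta\chi(p)\beta$ and $\eta=G\Psi(t)$. Then $\eta-\Psi(t)\to0$, and Eq.~\ref{K} gives
\be
\frac{\A}{v^2}\,\eta=(\omega^2-p^2)\eta+\frac1v\,(K+ip)\eta-v^{-2/3}\R\,\eta .
\ee
The first term tends to zero because $p$ concentrates at $\omega$. By Eq.~\ref{exact}, the others are bounded operators acting on $\jv^{-2/3}\Psi(t)$ and $\jv^{-2/3}K\Psi(t)$, and so they tend to zero as well. Hence $\A/v^2\to0$ in probability.

These results have a direct meaning. The averaged Friedmann equation ${\cal H}^2=\kappa^2\Lambda/3$ holds asymptotically in every state, and the back reaction of the inhomogeneities dies away. Because the convergence in Eq.~\ref{D} is strong, a late measurement of $e^{-2\omega t}V$ predicts the outcome of any later one. In the model of Ref.~\cite{WA2}, $v_+$ and $v_-$ are multiples of the operators $u_\infty^2$ and $p_\infty^2$ defined there.

\section{Remarks Concerning The Assumptions}

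The exponent $1/2$ in Eq.~\ref{A} cannot be improved. It is attained by the Gaussian packets of Ref.~\cite{WA2}, which do not vanish at $u=0$.

Within the class of Eq.~\ref{K}, the term $r^{3/4}$ in $M$ is also necessary. Take $\mathfrak h=\mathbb C$, $\A=1/16$, $W=\omega^2$ and $\R=r$. In the variable $u\propto\sqrt v$, the operator $T+v^{1/3}$ is a Schr\"odinger operator with a confining potential. It annihilates a real, rapidly decreasing function $\Psi_1$, which we normalize. The rescaled state $\Psi_r(v)=r^{3/8}\Psi_1(r^{3/4}v)$ is annihilated by $T+rv^{1/3}$ and obeys a real boundary condition at $u=0$. If we use that condition to define $K$, both $\|K\Psi_r\|$ and the expected volume are $O(r^{-3/4})$. Without some bound on the curvature, therefore, no bound like Eq.~\ref{A} is possible.

Several things are not claimed. Unitarity at zero volume is an assumption, as it is in the homogeneous models. Our statements concern the total volume. A local collapse corresponds to reaching the edge of $\Sigma$, and is governed by the scale-independent boundary condition which defines $\A$; we prove no bound on local curvature. We recover the averaged Friedmann equation, and not the local constraints. The bounds in (A) and (B) are uniform in the lattice, but we have not constructed a continuum limit, nor have we computed a fluctuation spectrum.

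\section{Vanishing Cosmological Constant}

The proof of (A) uses only $\|W\|\le\omega_1^2$. Eq.~\ref{A} therefore holds for $\Lambda=0$, and also for bounded potentials of either sign. The absence of a big crunch found in Ref.~\cite{WA2} for $\Lambda=0$ thus extends to inhomogeneous universes.

The other statements need $\omega>0$. When $W=0$, the function $\Psi_r$ of the last section is a normalizable stationary state, and it never reaches large volume. It is the positive vacuum energy which makes every state escape.

\section{Summary}

The de Sitter bounce of Weinstein and Akhoury does not rely on homogeneity, isotropy, exact solvability or a special choice of state. In a scale-covariant lattice version of Einstein gravity with bounded $V^{-1/3}\int\sqrt h\,{}^{(3)}\!R$, the expected volume of any state with finite $\|K\Psi\|$ stays above a constant times $\kappa^2/M$. No state remains at finite volume. Every state begins in a contracting de Sitter phase and ends in an expanding one, as measured by its total volume and mean Hubble rate. The reason is that the kinetic operator of the inhomogeneous modes, however indefinite, commutes with all functions of the total volume and its momentum. It therefore drops out of the estimates which control the bounce.

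\end{document}
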